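# STRONG MEASURE ZERO SETS WITHOUT NEW POINTS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Goldstern, Judah and Shelah asked whether an $\omega^\omega$-bounding forcing can add a point to a strong measure zero set defined in the ground model. We prove that the question is independent of ZFC:

1. Consistently, with $2^{\aleph_0}$ arbitrarily large, a forcing adds such a point if and only if it adds an unbounded real.
2. If $\mathrm{cov}(\mathcal M)=2^{\aleph_0}$, then a proper forcing with the Sacks property adds such a point.

The first result comes from extending the Borel conjecture from sets of points to families of compact sets.

## §0. Introduction

A strong measure zero set can be defined by listing one small open cover for each rate of decay. The same list defines a set in every forcing extension, and one wants to know when this set acquires new points. Goldstern, Judah and Shelah [4] needed to rule this out in order to build a model whose strong measure zero sets are exactly the sets of size at most $\aleph_1$. They did so for forcings that are $\omega^\omega$-bounding in a strong sense, witnessed by fusion orders, and they asked whether the fusion orders are needed. We settle their question. Our main tool is a strengthening of the theorems of Laver [8] and of Judah, Shelah and Woodin [7] on the Borel conjecture.

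**0.1 Definition:** For $h\in\omega^\omega$, an *$h$-sequence* is a sequence $\nu$ with $\nu(n)\in 2^{h(n)}$ for all $n$. We put $U(\nu):=\bigcup_n[\nu(n)]$. A set $X\subseteq2^\omega$ has *strong measure zero* if for each $h$ there is an $h$-sequence $\nu$ with $X\subseteq U(\nu)$. The *Borel conjecture* says that all such sets are countable.

A *code* is a family $\bar\nu=\langle\nu^h:h\in\mathcal H\rangle$, where $\mathcal H\subseteq\omega^\omega$ is dominating and $\nu^h$ is an $h$-sequence. It defines the set
$$X_{\bar\nu}:=\bigcap_{h\in\mathcal H}U(\nu^h).$$
The strong measure zero sets are exactly the subsets of the sets $X_{\bar\nu}$. In a forcing extension, $X_{\bar\nu}$ is computed from the same code.

**0.2 Definition:** **Abs** is the following statement: for every $\omega^\omega$-bounding forcing $Q$ and every code $\bar\nu$,
$$\Vdash_Q X_{\bar\nu}\subseteq V.$$

Lemma 2.30 of [4] proves this for strongly $\omega^\omega$-bounding $Q$. Open Problem 2.31 of [4] asks whether Abs is true. (The numbers refer to the preprint version.) Note that $Q$ is not required to be definable, or even proper.

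**0.3 Theorem:** Assume GCH, and let $\lambda\ge\aleph_2$ be a cardinal of uncountable cofinality. Some cofinality preserving extension satisfies Abs and $\mathfrak c=\lambda$.

**0.4 Theorem:** If $\mathrm{cov}(\mathcal M)=\mathfrak c$, then Abs fails, and a counterexample can be chosen proper and with the Sacks property.

So Abs is independent of ZFC. It fails under CH, and in particular in the ground models used in [4]. Theorem 0.3 is the main result. For its proof we ask the intervals in Borel's definition to *meet* given compact sets.

**0.5 Definition:** Let $\mathcal K$ be a family of nonempty closed subsets of $2^\omega$.

1. $\mathcal K$ has *strong measure zero* if for each $h$ there is an $h$-sequence $\nu$ such that $U(\nu)$ meets every member of $\mathcal K$.
2. $\mathcal K$ is *countably pierced* if some countable set meets every member of $\mathcal K$.
3. $\mathcal K$ *carries a measure* if some Borel probability measure is positive on every member of $\mathcal K$.

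Clearly (2) implies both (1) and (3). For a family of singletons, (1) is Borel's notion, and each of (2) and (3) says that the family is countable. Thus the next two theorems contain those of [8] and [7].

**0.6 Theorem:** In Laver's model, a family of nonempty closed sets has strong measure zero if and only if it is countably pierced.

**0.7 Theorem:** Add any infinite number of random reals to Laver's model by a measure algebra. In the extension, every family of strong measure zero carries a measure.

The difference between the two conclusions is necessary.

**0.8 Theorem:** If $\mathfrak b=\mathrm{cov}(\mathcal N)=\mathfrak c$, then some family of strong measure zero is not countably pierced. Consequently the Borel conjecture does not imply the conclusion of 0.6.

We first explain the connection with Abs.

**0.9 Theorem:** If every family of strong measure zero carries a measure, then Abs holds.

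Proof: Suppose that $Q$ is $\omega^\omega$-bounding, $\bar\nu$ is a code, and $p_0\Vdash\dot x\in X_{\bar\nu}\setminus V$. For $p\ge p_0$ let
$$T_p:=\{s\in2^{<\omega}:\text{some }q\ge p\text{ forces }s\subseteq\dot x\}.$$
This is a tree without terminal nodes. Let $K_p$ be its set of branches.

Let $h\in\mathcal H$ and $p\ge p_0$. Some extension of $p$ forces $\nu^h(n)\subseteq\dot x$ for a particular $n$, so $U(\nu^h)$ meets $K_p$. Since $\mathcal H$ is dominating, $\{K_p:p\ge p_0\}$ has strong measure zero. Let $\mu$ be a probability measure that is positive on every $K_p$.

List the atoms of $\mu$ as $a_0,a_1,\dots$ (the list may be finite), and let $\mu'$ be the nonatomic part of $\mu$. By compactness, $\max\{\mu'([s]):s\in2^k\}$ tends to $0$ as $k\to\infty$. So for each $m$ there is $h_m\in\mathcal H$ with $\mu'(U(\nu^{h_m}))\le2^{-m}$. The sets
$$O_m:=U(\nu^{h_m})\setminus\{a_i:i<m\}$$
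are open, and $\mu(O_m)\to0$. As $\dot x$ is forced to be new, $p_0\Vdash\dot x\in O_m$ for all $m$.

Write $O_m$ as an increasing union of clopen sets $C_{m,k}$, $k<\omega$. Since $Q$ is $\omega^\omega$-bounding, there are $p\ge p_0$ and $f\in\omega^\omega\cap V$ such that
$$p\Vdash\forall m\ \ \dot x\in C_{m,f(m)}.$$
No $s\in T_p$ can have $[s]$ disjoint from $C_{m,f(m)}$. Hence $K_p\subseteq C_{m,f(m)}$ for all $m$, and $\mu(K_p)=0$. This is a contradiction. ∎

The converse of Abs is a theorem of ZFC.

**0.10 Fact:** There is a code $\bar\nu$ such that every extension containing an unbounded real contains a new point of $X_{\bar\nu}$.

Proof: List $2^{<\omega}$ as $\langle s_k:k<\omega\rangle$, and let $\nu^h(k):=(s_k{}^\frown0^\omega)\restriction h(k)$ for all $h\in\omega^\omega$. Let $f$ be strictly increasing and not bounded by any function in $V$. Let $x$ be the characteristic function of the range of $f$. Then $x\notin V$.

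Given $h\in V$, take a nondecreasing $g\in V$ with $g(m)\ge h(k)$ whenever $|s_k|\le m+1$. There is $n$ with $f(n+1)>g(f(n))$, for otherwise the iterates of $g$ would bound $f$. If $s_k=x\restriction(f(n)+1)$, then $\nu^h(k)\subseteq x$. ∎

Thus under Abs the $\omega^\omega$-bounding forcings are *exactly* those that leave all sets $X_{\bar\nu}$ unchanged. Here is another consequence.

**0.11 Corollary:** Assume Abs. If $Q$ is ccc and forces that $\dot x\in2^\omega$ is new, then some condition forces that there is an unbounded real or an eventually different real over $V$.

Proof: Suppose not. Then $Q$ is $\omega^\omega$-bounding. Fix a bijection $\pi:\omega^2\to\omega$. Given $h$, let $h'(n):=\max_{i\le n}h(\pi(i,n))$.

The function $n\mapsto\dot x\restriction h'(n)$ is forced to agree infinitely often with some $h'$-sequence of $V$. By the ccc, countably many $h'$-sequences $\nu_i$ suffice. Let
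$$\nu^h(\pi(i,n)):=\nu_i(n)\restriction h(\pi(i,n))\qquad(i\le n),$$
and choose the other terms of $\nu^h$ arbitrarily. Then $\Vdash\dot x\in U(\nu^h)$ for every $h\in V$, contrary to Abs. ∎

**0.12 Remarks:** (a) The proof of 0.11 shows that any ccc forcing with the Sacks property that adds a real refutes Abs. Under $\diamondsuit$ such forcings come from Jensen's method [6]; see also [10]. So the consistency of the failure of Abs is close to known results, and our proof of 0.4 uses Jensen's generic fusion. Theorem 0.4 also applies under PFA, where there is no ccc counterexample.

(b) In the other direction, Shelah [9] proved it consistent that no nontrivial ccc forcing has the Sacks property. Under the P-ideal dichotomy, ccc $\omega^\omega$-bounding complete Boolean algebras are Maharam algebras [1], [11], and these are strongly $\omega^\omega$-bounding. Thus earlier work gives the consistency of Abs restricted to ccc forcings. Theorem 0.3 has no such restriction.

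(c) The fusion in 2.1 is Laver's, and combining it with random reals goes back to [7]. Weak-star fusion along Laver trees is also used, for another purpose, by Goto [5]. Carlson [3] showed that the Borel conjecture extends to all separable metric spaces. By 0.8, Theorem 0.6 cannot be obtained by applying his result to the Hausdorff metric.

**0.13 Open Problem:** Does the Borel conjecture imply Abs? Does Abs imply the Borel conjecture? We have not decided either implication.

**0.14 Notation:** For $s\in2^{<\omega}$, $[s]$ is the set of $x\in2^\omega$ extending $s$. The distance between distinct points of $2^\omega$ is $2^{-n}$, where $n$ is the first place at which they differ. A family $\mathcal H\subseteq\omega^\omega$ is dominating if every function lies everywhere below some member of $\mathcal H$. A real is eventually different over $V$ if it agrees only finitely often with each function in $V$. The ideals of meager and null sets are $\mathcal M$ and $\mathcal N$. "Almost all $n$" means all but finitely many $n$.

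As in [4], $p\le q$ means that $q$ is the stronger condition. If $p$ is a tree and $t\in p$, then $\mathrm{succ}_p(t):=\{i:t^\frown i\in p\}$, and $p^{[t]}$ is the tree of nodes of $p$ comparable with $t$.

Borel sets, Borel maps and compact metric spaces are reinterpreted in extensions through their codes. We use freely the absoluteness of $\mathbf\Pi^1_1$ statements and of the measures of Borel sets.

## §1. Some standard facts

The facts about forcing in this section can be found in [8] and [2].

**1.1 Definition:** A Laver condition is a tree $p$ of strictly increasing finite sequences of natural numbers, with a stem, such that $\mathrm{succ}_p(t)$ is infinite for each $t\in p$ extending the stem. Subtrees are stronger. An extension is *pure* if it has the same stem. The generic real is called $\ell$.

**1.2 Fact:**

1. If $p$ forces that $\tau$ belongs to a given finite set of the ground model, then a pure extension of $p$ decides $\tau$.
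2. If $F:\omega^{<\omega}\to\omega$ is in the ground model, then $\ell(n)>F(\ell\restriction n)$ for almost all $n$.

(For (2), remove finitely many successors from each node of a given condition.)

From now until the end of §3, $V$ satisfies CH and $\langle P_\alpha:\alpha\le\omega_2\rangle$ is the countable support iteration of Laver forcing. The intermediate models are $V_\alpha$, and $\ell_\alpha\in V_{\alpha+1}$ is the Laver real over $V_\alpha$. *Laver's model* is $W:=V_{\omega_2}$.

**1.3 Fact:**

1. $P_{\omega_2}$ is proper and has the $\aleph_2$-cc. So a set of ordinals of size $\aleph_0$, or $\aleph_1$, in $W$ is contained in a set of the same size in $V$.
2. CH holds in $V_\alpha$ for $\alpha<\omega_2$, and $\mathfrak b=\mathfrak c=\aleph_2$ holds in $W$.
3. If $\delta\le\omega_2$ has uncountable cofinality, then each real of $V_\delta$ belongs to some $V_\alpha$ with $\alpha<\delta$.
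4. (Laver property.) Let $\alpha<\omega_2$, let $\langle A_n:n<\omega\rangle\in V_\alpha$ be a sequence of finite sets, and let $f\in W\cap\prod_nA_n$. Then there is $S\in V_\alpha$ with $f(n)\in S(n)\subseteq A_n$ and $|S(n)|\le2^n$ for all $n$.

**1.4 Fact:** Let $B_\lambda$ be the measure algebra of $2^\lambda$, with $\lambda$ infinite, and let $r$ be its generic point.

1. Each name for a point of a Polish space $E$ is forced to equal $f(r\restriction J)$ for some countable $J\subseteq\lambda$ and some Borel map $f:2^J\to E$. A Borel relation between such names is forced if and only if it holds almost everywhere.
2. Every sentence without parameters has Boolean value $0$ or $1$.
3. $B_\lambda$ is ccc and forces $\mathfrak c=\lambda^{\aleph_0}$, where the power is computed in the ground model.
4. Over $W$, the algebra $B_{\omega_2}$ forces $\mathfrak b=\mathrm{cov}(\mathcal N)=\mathfrak c=\aleph_2$.

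**1.5 Fact:** If $\mathrm{cov}(\mathcal M)=\mathfrak c$, then for any fewer than $\mathfrak c$ dense subsets of a countable partial order there is a filter meeting them all.

**1.6 Fact:** If $\mathcal K$ has strong measure zero, then for each $h$ there is an $h$-sequence $\nu$ such that every $K\in\mathcal K$ meets $[\nu(n)]$ for infinitely many $n$.

Proof: Split $\omega$ into infinitely many infinite sets, and apply the definition to the restriction of $h$ to each of them. ∎

## §2. Predicting sequences along a Laver real

In this section we show that every sequence of $W$ in a compact space can be predicted from $V_\alpha$, in the following sense. From $\ell_\alpha\restriction n$ one computes finitely many candidates for the $n$th term. Eventually one of the candidates is correct up to any precision prescribed in $V_\alpha$.

**2.1 Lemma:** Let $\dot z_{n,j}$, for $n<\omega$ and $j<2^n$, be Laver names for points of $2^\omega$. There is a dense set of conditions $p$ with the following property. For each $t\in p$ extending the stem there are points $y_{t,j}\in2^\omega$, $j<2^{|t|}$, such that for every $m$, almost all $i\in\mathrm{succ}_p(t)$ satisfy
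$$p^{[t^\frown i]}\Vdash\forall j<2^{|t|}\quad\dot z_{|t|,j}\restriction m=y_{t,j}\restriction m .$$

Proof: Start with a condition $p_k$ whose stem has length $k$. Given $p_n$, with $n\ge k$, consider a node $t\in p_n$ of length $n$.

For each $i\in\mathrm{succ}_{p_n}(t)$, use 1.2(1) to find a pure extension $q_{t,i}$ of $p_n^{[t^\frown i]}$ deciding $\langle\dot z_{n,j}\restriction i:j<2^n\rangle$. The space $(2^\omega)^{2^n}$ is compact. So there is an infinite $A_t\subseteq\mathrm{succ}_{p_n}(t)$ along which the decided values converge to a tuple $\langle y_{t,j}:j<2^n\rangle$.

Let $p_{n+1}$ be the union of the trees $q_{t,i}$, over all such $t$ and all $i\in A_t$. It has the same nodes of length at most $n$ as $p_n$. Hence $p:=\bigcap_np_n$ is a condition with $\mathrm{succ}_p(t)=A_t$, and $p^{[t^\frown i]}\subseteq q_{t,i}$ for $i\in A_t$. ∎

**2.2 Lemma:** Let $\alpha<\omega_2$ and $\ell=\ell_\alpha$. Let $Z$ be a nonempty compact metric space coded in $V_\alpha$, and let $\langle z_n:n<\omega\rangle\in W$ be a sequence in $Z$. Then there is a family
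$$\langle Y_t:t\in\omega^{<\omega}\rangle\in V_\alpha$$
of nonempty finite subsets of $Z$ such that, for every $\varepsilon:\omega^{<\omega}\to(0,\infty)$ in $V_\alpha$,
$$\mathrm{dist}(z_n,Y_{\ell\restriction n})<\varepsilon(\ell\restriction n)\quad\text{for almost all }n.$$

Proof: In $V_\alpha$, fix a continuous map of $2^\omega$ onto $Z$. In $W$ it is still onto and has the same modulus of uniform continuity. By lifting the points $z_n$, we may therefore assume that $Z=2^\omega$.

Apply 1.3(4) over $V_{\alpha+1}$ to the function $n\mapsto z_n\restriction\ell(n)$. We get an array $\langle z_{n,j}:n<\omega,\ j<2^n\rangle\in V_{\alpha+1}$ of points of $2^\omega$ such that
$$\forall n\ \exists j<2^n\quad z_n\restriction\ell(n)=z_{n,j}\restriction\ell(n).\tag{$*$}$$
Choose Laver names in $V_\alpha$ for this array. The generic filter of stage $\alpha$ contains a condition $p$ as in 2.1. Put $Y_t:=\{y_{t,j}:j<2^{|t|}\}$ if $t\in p$ extends the stem, and $Y_t:=\{0^\omega\}$ otherwise.

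Given $\varepsilon\in V_\alpha$, choose in $V_\alpha$ numbers $m(t)$ with $2^{-m(t)}<\varepsilon(t)$. Also choose in $V_\alpha$ numbers $F(t)\ge m(t)$ such that the conclusion of 2.1, for $t$ and $m(t)$, holds for all successors $i>F(t)$.

For almost all $n$, the node $t=\ell\restriction n$ extends the stem of $p$ and, by 1.2(2), $\ell(n)>F(t)$. The condition $p^{[t^\frown\ell(n)]}$ is in the generic filter, so
$$z_{n,j}\restriction m(t)=y_{t,j}\restriction m(t)\quad\text{for all }j<2^n.$$
Since $\ell(n)\ge m(t)$, it follows from $(*)$ that $z_n$ agrees with a member of $Y_t$ on the first $m(t)$ places. ∎

## §3. Two models of Abs

We apply 2.2 twice: first to points of $2^\omega$, and then to probability distributions.

**3.1 Proof of 0.6:** Work in $W$. Suppose that $\mathcal K$ has strong measure zero and is not countably pierced. For each countable $Y\subseteq2^\omega$ choose $K_Y\in\mathcal K$ disjoint from $Y$.

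By 1.3(2) and 1.3(3), closing off in $\omega_1$ steps gives an $\alpha<\omega_2$ of cofinality $\omega_1$ with the following property: if $Y$ is a countable set of $V_\alpha$, then $K_Y$ is coded in $V_\alpha$. Let $\ell:=\ell_\alpha$, and let $\nu$ be an $\ell$-sequence as in 1.6.

Apply 2.2 to the points $z_n:=\nu(n)^\frown0^\omega$. Let $Y:=\bigcup_tY_t$ and $K:=K_Y$. In $V_\alpha$, choose for each $t$ a number $m(t)$ such that
$$[y\restriction m(t)]\cap K=\emptyset\quad\text{for all }y\in Y_t.$$
For almost all $n$, writing $t=\ell\restriction n$, we have $\ell(n)>m(t)$, and $z_n\restriction m(t)=y\restriction m(t)$ for some $y\in Y_t$. For these $n$ the set $[\nu(n)]$ is disjoint from $K$. This contradicts the choice of $\nu$. ∎

By 0.9, Abs holds in $W$. We now turn to models with larger continuum.

**3.2 Proof of 0.7:** Work in $W$, and suppose that the theorem fails for $B_\lambda$. By 1.4(2), there is a name $\dot{\mathcal K}$ that is forced to be a family of strong measure zero carrying no measure.

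Let $\mathcal P$ be the compact space of Borel probability measures on $2^\omega$. We identify names for measures, for closed sets and for reals with Borel maps, as in 1.4(1). By 1.3(1), we may always take their supports $J$ to be countable sets of $V$. The code of such a map is then essentially a real. We write $\Pr$ for the product measure.

For each Borel map $\mu:2^J\to\mathcal P$ of this kind, use the maximal principle to choose a name $K_\mu$ such that
$$\Vdash K_\mu\in\dot{\mathcal K}\ \text{ and }\ \mu(K_\mu)=0.$$

*Step 1: choosing a stage.* We construct increasing sequences $\langle\alpha_\xi:\xi<\omega_1\rangle$ and $\langle I_\xi:\xi<\omega_1\rangle$, with $\alpha_\xi<\omega_2$, and with each $I_\xi\in V$ a subset of $\lambda$ of size at most $\aleph_1$. We require:

> If $\mu$ is coded in $V_{\alpha_\xi}$ and its support is contained in $I_\xi$, then $K_\mu$ is coded in $V_{\alpha_{\xi+1}}$ and its support is contained in $I_{\xi+1}$.

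This is possible by 1.3, since there are at most $\aleph_1$ such maps $\mu$ at each step. Let $\alpha:=\sup_\xi\alpha_\xi$ and $I:=\bigcup_\xi I_\xi$. Then:

(a) If $J\in V$ is countable, then $J\cap I\in V$, because $J\cap I=J\cap I_\xi$ for some $\xi$.

(b) If $\mu$ is coded in $V_\alpha$ and its support is contained in $I$, then the same is true of $K_\mu$. This uses 1.3(3).

*Step 2: predicting the distributions.* Let $\ell:=\ell_\alpha$. By 1.6, there is a name for an $\ell$-sequence which is forced to meet each member of $\dot{\mathcal K}$ infinitely often. Represent its terms by Borel maps
$$\nu_n:2^J\to2^{\ell(n)},$$
with a single countable $J\in V$. Let $J_0:=J\cap I$. By (a), $J_0\in V$.

Let $Z$ be the set of probability measures on $2^{J_0}\times2^\omega$ whose first marginal is the product measure. With the weak-star topology, $Z$ is a compact metrizable space coded in $V$. Fix a metric for it in $V$. Let $z_n\in Z$ be the distribution of
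$$\bigl(u\restriction J_0,\ \nu_n(u)^\frown0^\omega\bigr),\qquad u\in2^J.$$
Let $\langle Y_t:t\in\omega^{<\omega}\rangle\in V_\alpha$ be given by 2.2 for this sequence.

In $V_\alpha$, let $\rho\in Z$ be a convex combination of all members of the countable set $\bigcup_tY_t$, with strictly positive coefficients. Disintegrate $\rho$ over its first marginal:
$$\rho=\int\delta_v\times\mu(v)\,dv,$$
where $\mu:2^{J_0}\to\mathcal P$ is a Borel map coded in $V_\alpha$. Put $K:=K_\mu$. By (b), we can view $K$ as a Borel map on $2^{J_1}$ coded in $V_\alpha$, where $J_0\subseteq J_1\subseteq I$. We have
$$\mu(u\restriction J_0)\bigl(K(u)\bigr)=0\quad\text{for almost every }u\in2^{J_1},\tag{1}$$
and $J\cap J_1=J_0$.

*Step 3: continuous tests.* Let $K^m(u)$ be the union of the sets $[s]$, $s\in2^m$, that meet $K(u)$. For $s\in2^{<\omega}$ and $v\in2^{J_0}$ let
$$a_s(v):=\Pr\{w\in2^{J_1\setminus J_0}:[s]\cap K(v\cup w)\ne\emptyset\}.$$
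Define $\Phi_m:Z\to[0,1]$ by
$$\Phi_m(\sigma):=\int a_{y\restriction m}(v)\,d\sigma(v,y).$$

Each $\Phi_m$ is continuous. To see this, replace the finitely many functions $a_s$, $s\in2^m$, by continuous functions $a'_s$. All members of $Z$ have the same first marginal, so the value of the integral changes by at most $\sum_s\|a_s-a_s'\|_1$, uniformly in $\sigma$. Thus $\Phi_m$ is a uniform limit of weak-star continuous functions. The approximations can be chosen in $V_\alpha$, so $\Phi_m$ has a modulus of continuity in $V_\alpha$ that is valid in $W$.

The sets $K^m(u)$ decrease to $K(u)$. So by (1) and dominated convergence,
$$\Phi_m(\rho)=\int\mu(u\restriction J_0)\bigl(K^m(u)\bigr)\,du\longrightarrow0.$$
Every $\sigma\in\bigcup_tY_t$ has a positive coefficient in $\rho$, so also $\Phi_m(\sigma)\to0$. Since each $Y_t$ is finite, there are functions $t\mapsto m(t)$ and $t\mapsto\varepsilon(t)>0$ in $V_\alpha$ such that for all $\sigma\in Z$,
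$$\mathrm{dist}(\sigma,Y_t)<\varepsilon(t)\ \Longrightarrow\ \Phi_{m(t)}(\sigma)<2^{-|t|}.\tag{2}$$

*Step 4: the contradiction.* By 2.2, (2) and 1.2(2), for almost all $n$ the node $t=\ell\restriction n$ satisfies
$$\Phi_{m(t)}(z_n)<2^{-n}\qquad\text{and}\qquad\ell(n)>m(t).$$
Since $J\cap J_1=J_0$, the maps $\nu_n$ and $K$ are conditionally independent given the coordinates in $J_0$. So for these $n$,
$$\Pr\bigl([\nu_n]\cap K\ne\emptyset\bigr)\ \le\ \Pr\bigl([\nu_n\restriction m(t)]\cap K\neq\emptyset\bigr)\ =\ \Phi_{m(t)}(z_n)\ <\ 2^{-n}.$$
By the Borel–Cantelli lemma, it is forced that $K$ meets only finitely many of the sets $[\nu_n]$. But $K$ is forced to belong to $\dot{\mathcal K}$. This contradicts the choice of the maps $\nu_n$. ∎

**3.3 Proof of 0.3:** Force with $P_{\omega_2}$ and then with $B_\lambda$. Both steps preserve cofinalities. By GCH in $V$ and 1.3(1) and (2), we have $\lambda^{\aleph_0}=\lambda$ in $W$. So the final model satisfies $\mathfrak c=\lambda$. It satisfies Abs by 0.7 and 0.9. ∎

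## §4. Two counterexamples

Our first goal is Theorem 0.4. We build a forcing of perfect sets together with a code whose open sets meet every condition.

**4.1 Definition:** A family $\mathcal A$ of nonempty perfect subsets of $2^\omega$ is *local* if $K\cap[s]\in\mathcal A$ whenever $K\in\mathcal A$ and $K\cap[s]\ne\emptyset$. We regard $\mathcal A$ as a forcing in which smaller sets are stronger.

A *task* is a triple $(\mathcal A,K,\langle D_n:n<\omega\rangle)$, where $\mathcal A$ is a countable local family, $K\in\mathcal A$, and each $D_n$ is dense and open in $\mathcal A$. A *solution* of the task is a nonempty perfect set $K^*\subseteq K$ that is covered, for each $n$, by $2^n$ pairwise disjoint members of $D_n$.

**4.2 Lemma:** Assume $\mathrm{cov}(\mathcal M)=\mathfrak c$. Let $(\mathcal A,K,\langle D_n\rangle)$ be a task. Let $\mathcal U$ be a family of fewer than $\mathfrak c$ open sets, each of which meets every member of $\mathcal A$. Then the task has a solution contained in $\bigcap\mathcal U$.

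Proof: Consider the finite systems $\langle K_s:s\in2^{\le n}\rangle$ satisfying:

- $K_s\in D_{|s|}$, and $K_s$ has diameter at most $2^{-|s|}$;
- $K_\emptyset\subseteq K$;
- for $|s|<n$, the sets $K_{s^\frown0}$ and $K_{s^\frown1}$ are disjoint subsets of $K_s$.

Ordered by end extension, they form a countable partial order.

Given a system and $U\in\mathcal U\cup\{2^\omega\}$, we can add a level whose sets all lie in $U$. First split each set of the last level into two disjoint pieces belonging to $\mathcal A$. Each piece meets $U$. So by locality it has a subset in $\mathcal A$ of small diameter that lies in $U$. Finally shrink this subset to a member of $D_{n+1}$.

By 1.5, there is therefore an infinite system in which, for each $U\in\mathcal U$, some whole level lies in $U$. The set $K^*:=\bigcap_n\bigcup_{s\in2^n}K_s$ is as required. ∎

**4.3 Proof of 0.4:** List $\omega^\omega$ as $\langle h_\alpha:\alpha<\mathfrak c\rangle$. List the tasks in order type $\mathfrak c$, each of them cofinally often.

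We construct an increasing continuous sequence of local families $Q_\alpha$, with $|Q_\alpha|\le|\alpha|+\aleph_0$, and $h_\alpha$-sequences $\nu^{h_\alpha}$. Writing $U_\beta:=U(\nu^{h_\beta})$, we maintain:
$$U_\beta\text{ meets every member of }Q_\alpha,\text{ for all }\beta<\alpha.\tag{$**$}$$
Let $Q_0$ consist of the sets $[s]$.

At stage $\alpha$, consider the countable partial order of finite initial segments of $h_\alpha$-sequences. For each $K\in Q_\alpha$, it is dense to have a term $s$ with $[s]\cap K\ne\emptyset$. So by 1.5 we can choose $\nu^{h_\alpha}$ such that $U_\alpha$ meets every member of $Q_\alpha$.

If the family $\mathcal A$ of the $\alpha$th task is contained in $Q_\alpha$, use 4.2 to find a solution $K^*\subseteq\bigcap_{\beta\le\alpha}U_\beta$. Obtain $Q_{\alpha+1}$ by adding to $Q_\alpha$ all nonempty sets $K^*\cap[s]$. Otherwise let $Q_{\alpha+1}:=Q_\alpha$. In both cases $(**)$ is preserved.

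Let $Q:=\bigcup_\alpha Q_\alpha$ and $\bar\nu:=\langle\nu^h:h\in\omega^\omega\rangle$. Since $\mathfrak c$ has uncountable cofinality, every task with $\mathcal A\subseteq Q$ has a solution in $Q$.

*$Q$ is proper and has the Sacks property.* Let $\dot f$ be a name for an element of $\omega^\omega$. Let $N$ be a countable elementary submodel of a large $H(\chi)$ containing $Q$ and $\dot f$, and let $K\in Q\cap N$. List the dense open subsets of $Q$ that belong to $N$ as $\langle E_n:n<\omega\rangle$. Let $D_n$ consist of the members of $E_n\cap N$ that decide $\dot f(n)$.

Then $(Q\cap N,K,\langle D_n\rangle)$ is a task. Let $K^*\in Q$ be a solution. Any condition $L\subseteq K^*$ is covered by the $2^n$ disjoint compact members of $D_n$ that cover $K^*$. So some nonempty $L\cap[s]$ is contained in one of them. Thus these $2^n$ conditions are predense above $K^*$. It follows that $K^*$ is $N$-generic, and that it restricts $\dot f(n)$ to at most $2^n$ values for each $n$. In particular, $Q$ is $\omega^\omega$-bounding.

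*$Q$ adds a point to $X_{\bar\nu}$.* By locality and compactness, the members of a generic filter have exactly one common point $x$. For $y\in2^\omega\cap V$, the conditions omitting $y$ are dense, because conditions are perfect. So $x\notin V$. By $(**)$ and locality, the conditions contained in $U_\beta$ are dense for each $\beta$. So $x\in X_{\bar\nu}$. ∎

It remains to separate 0.6 from the Borel conjecture.

**4.4 Proof of 0.8:** List $\omega^\omega$ as $\langle h_\alpha:\alpha<\mathfrak c\rangle$, and list the countably infinite subsets of $2^\omega$ as $\langle Y_\alpha:\alpha<\mathfrak c\rangle$. We choose closed sets $K_\alpha$ and $h_\alpha$-sequences $\nu_\alpha$ such that:

1. $K_\alpha$ has Lebesgue measure at least $1/2$, is disjoint from $Y_\alpha$, and meets $U(\nu_\beta)$ for all $\beta<\alpha$;
2. $U(\nu_\alpha)$ is dense and meets $K_\beta$ for all $\beta\le\alpha$.

Then $\{K_\alpha:\alpha<\mathfrak c\}$ has strong measure zero and is not countably pierced.

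*Choosing $K_\alpha$.* Write $Y_\alpha=\{y_n:n<\omega\}$. Let $\Sigma$ be the set of $\sigma\in\omega^{<\omega}$ with $\sigma(n)\ge n+2$ for all $n<|\sigma|$. For $\sigma\in\Sigma$, the set
$$O_\sigma:=2^\omega\setminus\bigcup_{n<|\sigma|}[y_n\restriction\sigma(n)]$$
is clopen and nonempty. For $\beta<\alpha$ the set $U(\nu_\beta)$ is dense and open, so we can pick
$$z_{\beta,\sigma}\in\bigl(O_\sigma\cap U(\nu_\beta)\bigr)\setminus Y_\alpha.$$
Choose $F_\beta(\sigma)$ so large that none of the points $z_{\beta,\sigma\restriction k}$, $k\le|\sigma|$, belongs to $[y_{|\sigma|}\restriction F_\beta(\sigma)]$.

Since $\alpha<\mathfrak b$, there is $F:\Sigma\to\omega$ with $F(\sigma)\ge|\sigma|+2$ that lies above each $F_\beta$ with only finitely many exceptions. Define $f(n):=F(f\restriction n)$ recursively, and put
$$K_\alpha:=2^\omega\setminus\bigcup_n[y_n\restriction f(n)].$$
This set is closed, has measure at least $1/2$, and is disjoint from $Y_\alpha$. Given $\beta<\alpha$, take $k$ such that $f(n)\ge F_\beta(f\restriction n)$ for all $n\ge k$. Then $z_{\beta,f\restriction k}\in K_\alpha\cap U(\nu_\beta)$. So (1) holds.

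*Choosing $\nu_\alpha$.* For each $\beta\le\alpha$, the set of finite modifications of points of $K_\beta$ has measure one, by the zero-one law. Since $\alpha<\mathrm{cov}(\mathcal N)$, some point $r$ belongs to all these sets. List the finite modifications of $r$ as $\langle r_n:n<\omega\rangle$, and let $\nu_\alpha(n):=r_n\restriction h_\alpha(n)$. Then (2) holds.

Finally, consider the extension of $W$ by $B_{\omega_2}$. By 1.4(4), the construction above can be carried out there, so the conclusion of 0.6 fails. The Borel conjecture holds there by [7], or by 0.7. ∎
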